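# COEXISTENCE OF ANY NUMBER OF HOSTS AND SPECIALIST PATHOGENS IN A STOCHASTIC SPATIAL MODEL WITH LOCAL DISPERSAL

Claude

*Autonomous unpublished manuscript*

Host-specific pathogens are thought to maintain the diversity of plant communities by handicapping whichever species is locally common. Lanchier and Neuhauser formulated this mechanism as an interacting particle system and observed coexistence in simulations. We prove that it occurs. In every dimension $d\ge2$, for any number of species, any dispersal range (including nearest neighbors), any positive infection rates and any loss of fecundity short of sterility, all the hosts and all their pathogens coexist once the range of infection is large enough. Healthy hosts may have unequal birth rates, and the conclusion survives small changes in all the rates. In the plane, the same hosts cannot coexist without their pathogens.

**1. Introduction.** Hundreds of tree species can share a small tract of forest while competing for the same few resources. The explanation proposed by Janzen [12] and Connell [3] is that each species has its own natural enemies. These accumulate where their host is common, which gives an advantage to locally rare species.

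It is not obvious that this mechanism works in a spatial population. Seeds travel short distances, and in the simplest model of neutral competition with local dispersal, the voter model, the plane breaks up into single-species patches that grow without bound [11]. If the species are not equivalent, the best competitor eliminates the others. Moreover, a specialist pathogen may disappear where its host has become rare. That host is then free to overrun its neighbors and destroy their pathogens in turn.

Lanchier and Neuhauser [13] introduced a model in which these questions can be posed precisely. It is a Markov process $\xi_t:\mathbb Z^d\to\{1,\dots,\kappa\}\times\{0,1,\dots,\kappa\}$. State $(i,0)$ is a *healthy* host of type $i$, and state $(i,j)$ with $j\ge1$ is a host of type $i$ *infected* by pathogen $j$. With $\|\cdot\|$ the supremum norm, the transitions at site $x$ are

$$(i,j)\to(k,0)\quad\text{at rate}\quad\sum_{0<\|x-z\|\le R_1}\ \sum_{l=0}^{\kappa}\lambda_{kl}\,\mathbb 1\{\xi(z)=(k,l)\},$$

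$$(i,0)\to(i,j)\quad\text{at rate}\quad c_{ij}\sum_{0<\|x-z\|\le R_2}\ \sum_{k=1}^{\kappa}\mathbb 1\{\xi(z)=(k,j)\}.$$

Thus $R_1$ is the range of dispersal, $R_2$ is the range of infection, and offspring are born healthy. In [13], healthy hosts give birth at rate $1$ and infected hosts at rate $g$, while $c_{ii}=\beta$ and $c_{ij}=\alpha$ for $i\ne j$. The symbionts are pathogens when $g<1$ and specialists when $\alpha=0$.

The claim in [13] that pathogens promote coexistence rests on the mean-field equations and on simulations. The coexistence theorem of that paper concerns neutral symbionts, on hosts that follow a threshold voter model and so coexist without them. The sequel [14] shows that generalist symbionts have little effect on the spatial structure of the hosts. The closest earlier result is due to Durrett and Lanchier [10] (see also [9], Theorem 6). In a closely related model with large range for both births and infections, they proved that a host carrying a specialist pathogen can coexist with one competitor. Their calculations also suggested that two hosts, each with its own pathogen, can coexist.

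For local dispersal, coexistence has been proved for small perturbations of the two-type voter model, in $d\ge3$ by Cox, Durrett and Perkins [5], and for monotone perturbations in $d=2$ by Cox, Merle and Perkins [6] and Cox and Perkins [7]. These results do not apply here. The process is not monotone, and wherever a pathogen is missing, the advantage of its host is not small.

*Specialist interactions.* We allow the species to differ in their healthy birth rates and in their susceptibility, and assume that

$$\lambda_{k0}=\lambda_k>g>0,\qquad\lambda_{kl}=g\ \ (l\ge1),\qquad c_{ii}=\beta_i>0,\qquad c_{ij}=0\ \ (i\ne j).\tag{1.1}$$

The specialist pathogens of [13] correspond to $\lambda_k=1$ and $\beta_i=\beta$.

THEOREM 1. *Let $d\ge2$, $\kappa\ge2$, $R_1\ge1$ and $\varepsilon>0$, and assume (1.1). There is $R_*<\infty$ such that the following holds for all $R_2\ge R_*$.*

(a) *Starting from any translation invariant product measure that gives positive probability to each of the states $(1,1),\dots,(\kappa,\kappa)$,*

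$$\liminf_{t\to\infty}P\big(\text{all the states }(1,1),\dots,(\kappa,\kappa)\text{ occur in }[-R_2,R_2]^d\text{ at time }t\big)\ge1-\varepsilon.$$

(b) *There is a translation invariant stationary distribution under which, almost surely, each of the $\kappa$ hosts and each of the $\kappa$ pathogens has positive density.*

The range $R_*$ does not depend on the initial densities, so a species recovers however rare it is at the start. None of the qualitative assumptions can simply be removed:

- If $\lambda_k=g$ for all $k$, the hosts perform a voter model and cluster in $d=2$.
- If $R_2$ is fixed and the $\beta_i$ are small, the pathogens are dominated by a subcritical branching process. Hence $R_*$ must depend on the rates.
- If $d=R_1=1$, boundaries between host types can be destroyed but never created, which rules out (b).

*Partially specific interactions.* Coexistence does not rely on exact specificity, or on the equality of the infected birth rates.

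THEOREM 2. *In the setting of Theorem 1, $R_*$ can be chosen so that for each $R_2\ge R_*$ there is $\delta_*>0$ with the following property: (a) and (b) hold for all nonnegative rates $\lambda_{kl}$ and $c_{ij}$ within $\delta_*$ of those in (1.1).*

In particular, the model of [13] has coexistence for all $0<g<1$ and $\beta>0$ when $R_2$ is large and $\alpha\ge0$ is small. Our method does not reach $R_2=1$, nor $\alpha$ close to $\beta$, nor the scaling in which the total infection rate stays bounded as $R_2\to\infty$. It gives no useful numerical value for $R_*$.

*The mechanism behind coexistence.* The following heuristic guides the proof. Write $R=R_2$ and

$$m=R^2/\log R\quad\text{if }d=2,\qquad m=R^2\quad\text{if }d\ge3.\tag{1.2}$$

A rare species with $n$ members in a box of side $R$ has about $nm/R^2$ contacts with other species. Its newborns stay healthy for a time of order $1/(\beta n)$. Selection therefore adds individuals at a rate of order $m/(\beta R^2)$, whatever the value of $n$. So a rare species behaves like a critical branching population with immigration, and on a large enough region even weak immigration prevents local extinction.

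There are three obstacles. An abundant species receives no such help, and there is no monotonicity with which to discard its excess. We therefore follow a marked subpopulation that is replenished according to fixed quotas. Next, a rare species could lose to other rare species as much as it gains from common ones. We show that two rare species hardly ever touch. Finally, nothing is known about the pathogens outside the region under control, so we work with arbitrary boundary conditions.

The scale (1.2) and the replacement of contacts by mass come from the work of Cox, Durrett and Perkins [4] on super-Brownian limits of the voter model. We obtain the replacement from a lattice version of the Tanaka formula for collision local times [1]. The last step is a block construction in the sense of [2, 8].

The proofs are organized as follows. Section 2 contains two estimates for marked populations. Section 3 measures the effect of the pathogens on such populations. Section 4 proves the block estimate, and Theorems 1 and 2 are deduced in Section 5.

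**2. Preliminary results about marked families.** In Sections 2–4 the rates are those of (1.1), and $R=R_2$ tends to infinity. Let $\mathcal N=\{e\in\mathbb Z^d:0<\|e\|\le R_1\}$ and $\nu=|\mathcal N|$, and write $x\sim y$ when $y-x\in\mathcal N$. For a point $x$, $|x|$ is the Euclidean norm. Constants $c,C,C_0,\dots$ are positive and depend only on $d$, $\kappa$, $R_1$ and the rates.

For each ordered pair $z\sim y$, we draw *neutral arrows* from $z$ to $y$ at rate $g$, and *$j$-arrows* at rate $s_j=\lambda_j-g$ for each type $j$. A neutral arrow replaces the host at $y$ by a healthy offspring of the host at $z$. A $j$-arrow does the same only if $z$ is in state $(j,0)$, and we then speak of a *selective birth* of type $j$. Infections are generated by further independent Poisson processes.

The letter $t$ denotes time, and $u,v,w$ denote rescaled times, with $t=uR^2$. We consider $u\le T$, where $T$ does not depend on $R$. We write $Z=O_P(b)$ if $Z/b$ is tight, and $Z=o_P(b)$ if $Z/b\to0$ in probability. When $Z$ depends on a time or a time interval, the bound applies to its supremum. We often use the following consequence of Doob's inequality and stopping.

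(F) *If a nondecreasing jump process with bounded jumps, or its compensator, is $O_P(b)$ with $b\ge1$, then the difference between the two is $O_P(\sqrt b)$.*

A *family* is an adapted process $A_t$ of finite sets of sites, called *marked*, which changes in three ways only. At a neutral arrow from $z$ to $y$, site $y$ becomes marked if $z$ is marked, and unmarked otherwise. In addition, sites may be *inserted* or *deleted* according to any adapted rule. We require that $|A_0|$ plus the total number of insertions be at most a fixed multiple of $m$.

A *test function* is a function $\phi(u,x)\ge0$, independent of $R$, that is bounded together with $\partial_u\phi$ and its space derivatives up to order three. Put

$$X_u(\phi)=\frac1m\sum_{x\in A_{uR^2}}\phi(u,x/R).$$

Given a starting time $u_0$, let $I_u(\phi)$ and $J_u(\phi)$ be $m^{-1}$ times the sum of the values of $\phi$ at the insertions and at the deletions, respectively, made during $(u_0,u]$. Neutral arrows add and remove marks at the same total rate. Hence $|A_t|$, plus the number of past deletions, plus the unused allowance of insertions, is a nonnegative local martingale. It follows that

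$$\sup_t|A_t|=O_P(m),\qquad\text{total number of deletions}=O_P(m).\tag{2.1}$$

For $x\ne0$, let $n(x)$ be the number of common neighbors of $0$ and $x$. Since $d\ge2$, we have $n(x)\ge1$ exactly when $\|x\|\le2R_1$. Let

$$k(x)=\tfrac12\mathbb 1_{\mathcal N}(x)+\frac{n(x)}{2\nu},$$

so that $1/(2\nu)\le k(x)\le1$ for $0<\|x\|\le2R_1$, and $k$ vanishes beyond. The contacts between two disjoint sets are measured by

$$\Pi_t(A,B;\phi)=\sum_{y\in A_t,\,z\in B_t}k(z-y)\,\phi\Big(u,\frac{y+z}{2R}\Big).$$

LEMMA 2.1. *Let $A$ be a family and $\phi$ a test function.*

(a) *Uniformly in $0\le u<u'\le T$,*

$$c\int_u^{u'}X_v(\phi)\,dv-o_P(1)\le\frac1{m^2}\int_{uR^2}^{u'R^2}\Pi_t(A,A^c;\phi)\,dt\le C\int_u^{u'}X_v(\phi)\,dv+o_P(1).$$

(b) *If $B$ is a second family, disjoint from $A$ at all times, then $\int_0^{TR^2}\Pi_t(A,B;1)\,dt=o_P(m^2)$.*

PROOF. Let $\ell=R(\log R)^{-1/3}$. In every dimension $d\ge2$,

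$$\ell^2=o(R\sqrt m)\qquad\text{and}\qquad m=o(\ell^d).\tag{2.2}$$

Let $q_t$ be the transition kernel of the random walk with generator $\Delta f(x)=\sum_{e\in\mathcal N}[f(x+e)-f(x)]$. Put $p=q_{\ell^2}$ and $G=\int_0^{\ell^2}q_t\,dt$. Then $\Delta G=p-\mathbb 1_{\{0\}}$ and $\sum_xG(x)=\ell^2$, and the local limit theorem gives

$$p\le C\ell^{-d},\qquad cR^2/m\le G(0)\le CR^2/m.$$

The function $f=G\,\mathbb 1_{\{x\ne0\}}-(2\nu)^{-1}G(0)\mathbb 1_{\mathcal N}$ satisfies

$$f(0)=0,\qquad\sum_x|f(x)|\le C\ell^2,\qquad\Delta f(x)=p(x)-G(0)k(x)\quad\text{for }x\ne0.$$

Let $B$ be either $A^c$ or the second family. Write $\bar\phi=\phi(u,(y+z)/2R)$ and

$$\Phi_t=\sum_{y\in A_t,\,z\in B_t}f(z-y)\,\bar\phi.$$

For $y\ne z$, the neutral arrows give $\mathbb 1_A(y)\mathbb 1_B(z)$ the drift $g(\Delta_y+\Delta_z)[\mathbb 1_A(y)\mathbb 1_B(z)]$. Since $f(0)=0$, we may sum over all pairs and move the Laplacians onto the weight. With $x=z-y$, the symmetry of $\mathcal N$ gives

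$$(\Delta_y+\Delta_z)[f(x)\bar\phi]=2\bar\phi\,\Delta f(x)+O(R^{-2})\sum_{e\in\mathcal N}|f(x+e)|.$$

Including the time dependence of $\phi$, the drift of $\Phi_t$ apart from insertions and deletions is thus

$$2g\sum_{y\in A,\,z\in B}p(z-y)\bar\phi-2g\,G(0)\,\Pi_t(A,B;\phi)+O(\ell^2R^{-2})|A_t|.$$

A change at one site changes $\Phi$ by $O(\ell^2)$. By (2.1), the value of $\Phi$, the total effect of insertions and deletions, and the integral of the last term above are all $O_P(\ell^2m)$. Neutral arrows change $A$ or $B$ at rate $O_P(m)$, so the martingale part of $\Phi$ is $O_P(\ell^2R\sqrt m)$. By (2.2), uniformly over time intervals,

$$G(0)\int\Pi_t(A,B;\phi)\,dt=\int\sum_{y\in A,\,z\in B}p(z-y)\bar\phi\,dt+o_P(R^2m).\tag{2.3}$$

If $B$ is a family, the sum on the right is at most $O(\ell^{-d})|A||B|=o_P(m)$, which proves (b). If $B=A^c$, the sum over $y\in A$ and all $z\in\mathbb Z^d$ equals $mX_u(\phi)+O(\ell/R)|A|$, and the terms with $z\in A$ contribute $o_P(m)$. The right side of (2.3) is then $R^2m\int X_v(\phi)\,dv+o_P(R^2m)$, which proves (a). □

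Let $D=\frac g2\sum_{e\in\mathcal N}e_1^2$, and let $\nabla^2$ be the Laplacian on $\mathbb R^d$.

LEMMA 2.2. *Let $A$ be a family, $\phi$ a test function, and*

$$Z_u=X_u(\phi)-X_{u_0}(\phi)-I_u(\phi)+J_u(\phi)-\int_{u_0}^uX_v(\partial_v\phi+D\nabla^2\phi)\,dv.$$

*There is $C_0$ such that, for all $\theta,b>0$ and either choice of sign,*

$$\limsup_{R\to\infty}P\Big(\pm Z_u\ge b+C_0\theta\int_{u_0}^uX_v(\phi^2)\,dv\ \text{ for some }u\ge u_0\Big)\le e^{-\theta b}.$$

PROOF. By Taylor's formula and (2.1), $Z=Z'+o_P(1)$, where $Z'$ is the compensated sum of the jumps caused by neutral arrows. These jumps are $O(1/m)$. The predictable quadratic variation of $Z'$ grows at rate $gm^{-2}\sum\phi(u,y/R)^2$, the sum being over ordered pairs $y\sim z$ of which exactly one is marked. Lemma 2.1(a) therefore gives

$$\langle Z'\rangle_u\le\frac C{m^2}\int\Pi_t(A,A^c;\phi^2)\,dt+O_P(R/m)\le C_0\int_{u_0}^uX_v(\phi^2)\,dv+o_P(1).$$

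Since $e^x-1-x\le x^2$ for $|x|\le1$, the process $\exp(\pm\theta Z'-\theta^2\langle Z'\rangle)$ is a supermartingale for large $R$. Apply the maximal inequality with any $b'<b$, and let $b'\uparrow b$. □

**3. The effect of the pathogens on a family.** Let $M$ be a large integer, fixed as $R\to\infty$. The constants $c$ and $C$ do not depend on $M$. In this section and the next, the process is run in the box

$$\mathbb B=[-20MR,20MR]^d.$$

The states of the sites outside $\mathbb B$ form an arbitrary predictable process, called the *boundary condition*. The filtration may be any one in which the arrows are Poisson processes. The initial configuration and the boundary condition may vary arbitrarily with $R$, so all our estimates are uniform in them.

We assume that at time $0$

(G1) *every site $x$ with $|x|\le12MR$ is in a state of the form $(i,0)$ or $(i,i)$.*

This remains true at all times. Let $N^j(x)$ be the number of sites $y$ in state $(j,j)$ with $\|y-x\|\le R$. A healthy host of type $j$ at $x$, with $|x|\le11MR$, is infected at rate $\beta_jN^j(x)$. A set of sites is *protected* if $N^j(x)\ge m$ for all $j$ and all $x$ in the set.

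Put $a=1/(100d)$ and $Q(z,r)=\{x\in\mathbb Z^d:\|x/R-z\|\le r\}$. Every cube in this section has $z$ and $r$ independent of $R$ and lies in the ball $|x|\le11MR$. Fix a smooth $\chi:\mathbb R^d\to[0,1]$ equal to $1$ on $[-a,a]^d$ and vanishing outside $[-2a,2a]^d$, and let $\chi_z=\chi(\cdot-z)$.

A *family of type $i$* is a family in which only hosts of type $i$ are ever marked, and whose deletions are exactly the following:

1. A marked host is replaced through a selective birth of a type $j\ne i$. We call this a *capture* by $j$.
2. A mark that arrives at a site with $|x|>11MR$ is removed at once.

A selective birth of type $i$ leaves the marks unchanged.

The first lemma says that in a protected region, the presence of a host implies the presence of its pathogen. Let $t_0^{-1}=20\nu(g+\sum_js_j)$.

LEMMA 3.1. *Let $Q$ be a cube, closed or half-open, and $j$ a type. With probability tending to one, the following holds for all multiples $t$ of $t_0$ up to $TR^2$. If $Q$ contains $n\ge m$ hosts of type $j$ at time $t$ and is protected during $[t,t+t_0)$, then it contains at least $n/2$ sites in state $(j,j)$ throughout $[t+t_0,t+2t_0]$. Likewise, if $Q$ contains $n\ge m$ sites in state $(j,j)$ at time $0$, it contains at least $n/2$ throughout $[0,t_0]$.*

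PROOF. Independently, each of the $n$ sites receives no birth arrow during $[t,t+2t_0]$ with probability $e^{-1/10}$. So at least $n/2$ receive none, except with probability $e^{-cm}$. The probability that a given host stays healthy and protected during $[t,t+t_0)$ is at most $e^{-\beta_jmt_0}$. The number of sites and times is polynomial in $R$. □

LEMMA 3.2. *Let $A$ be a family of type $i$, let $j\ne i$, and put $Q=Q(z,r)$ and $Q^+=Q(z,r+a/2)$. Let $\Gamma_t$ be the number of pairs in $Q^+$, at distance at most $2R_1$, made of a site of $A_t$ and a host of type $j$. Uniformly over $K\ge1$ and over time intervals during which $N^j\ge Km$ on $Q^+$, the number of captures by $j$ in $Q$ is at most*

$$\frac C{Km}\int\Gamma_t\,dt+o_P(m)\ \le\ \frac{Cm}K\int X_v(1)\,dv+o_P(m).\tag{3.1}$$

PROOF. Let $U_t$ be the number of pairs $y\sim x$ with $y\in A_t\cap Q$ and $\xi_t(x)=(j,0)$. Captures by $j$ in $Q$ occur at rate $s_jU_t$. By (2.1) and (F), their number in any interval is $s_j\int U_t\,dt+o_P(m)$.

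A pair $(y,x)$ can be created in three ways: a host of type $j$ adjacent to $x$ gives birth onto $x$; a neutral arrow brings a mark to $y$; or $y$ is inserted. The first two occur at total rate at most $C\Gamma_t\le C|A_t|$, and the third accounts for $O(m)$ pairs altogether. Each pair is destroyed through the infection of $x$ at rate $\beta_jN^j(x)$.

In any interval, the number of pairs destroyed is at most the number created plus $\sup_tU_t=O_P(m)$. All these counts are $O_P(R^2m)$, so by (F) they differ from their compensators by $O_P(R\sqrt m)=o_P(m^2)$. Therefore

$$\beta_jKm\int U_t\,dt\le C\int\Gamma_t\,dt+o_P(m^2),$$

which gives the first bound. The second follows from $\Gamma_t\le2\nu\,\Pi_t(A,A^c;1)$ and Lemma 2.1(a). □

With $K=1$, (3.1) allows losses of the same order as the family itself. The next result shows that they are in fact negligible. A competitor is either rare, and then seldom touches the family, or abundant, and then its newborns are infected too quickly to do harm.

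PROPOSITION 3.3. *Let $A$ be a family of type $i$ and $u_0\in[0,T)$. Let $\tau'$ be the first rescaled time from $u_0$ on at which $Q(z,3a)$ is not protected, or $T$ if there is none. The number of captures in $Q(z,a/2)$ during $[u_0,\tau')$ is $o_P(m)$.*

PROOF. Fix $j\ne i$. By splitting the time interval, we may replace $\tau'$ by $\tau'\wedge(u_0+\delta_0)$, where $\delta_0$ is a small constant.

Let $L\ge4$, and define a family $B$ of type $j$ as follows. It is empty before $u_0$. From then on, every host of type $j$ in $Q(z,a)$ that is not in $B$ is inserted at once, until $\lceil Lm\rceil$ insertions have been made. Let $\sigma$ be the rescaled time at which this number is reached, possibly infinite. Let $Y$ be the analogue of $X$ for $B$.

During $[u_0,\sigma)$, all the hosts of type $j$ in $Q(z,a)$ belong to $B$. So $\Gamma_t\le2\nu\,\Pi_t(A,B;1)$ in Lemma 3.2, and by Lemma 2.1(b) there are $o_P(m)$ captures by $j$ before $\sigma\wedge\tau'$. By (3.1), there are also $o_P(m)$ before $\tau'$ in the $2t_0$ units of unscaled time that follow $\sigma$.

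Next we apply Lemma 2.2 to $B$, with $\theta=1$ and $b=L/4$. The upper bound for $\phi=1$ and Gronwall's inequality give $Y_u(1)\le2L$ for $u\le u_0+\delta_0$, provided $\delta_0$ is small. Now use the lower bound for $\phi=\chi_z$, which equals $1$ at all the insertions. The deletions from $B$ in $Q(z,2a)$ are bounded by (3.1) with $K=1$. We get, for $\sigma\le u<\tau'$,

$$Y_u(\chi_z)\ge L-\frac L4-C\int_{u_0}^uY_v(1)\,dv-o_P(1)\ge\frac{3L}4-2C\delta_0L-o_P(1).$$

Choose $\delta_0$, independently of $L$, so that $2C\delta_0\le1/8$. Outside an event of probability at most $2e^{-L/4}+o(1)$, the cube $Q(z,2a)$ then contains at least $Lm/2$ hosts of type $j$ throughout $[\sigma,\tau')$.

By Lemma 3.1, $N^j\ge Lm/4$ on $Q(z,a)$ from rescaled time $\sigma+2t_0R^{-2}$ until $\tau'$. By (3.1), the number of captures by $j$ in this last period is at most

$$\frac{Cm}L\int_0^TX_v(1)\,dv+o_P(m).$$

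The integral is $O_P(1)$ and does not depend on $L$. Let $R\to\infty$ and then $L\to\infty$. □

We now bound from below what a rare species gains.

PROPOSITION 3.4. *Let $A$ be a family of type $i$ and $h,\Lambda\ge1$, and fix a rescaled time interval of length one. Consider the event that, throughout this interval,*

$$\text{all hosts of type }i\text{ in }Q(z,2)\text{ are marked},\qquad|A\cap Q(z,2)|\le\Lambda m,\qquad X_u(\chi_z)\ge h.$$

*On this event, the number of selective births of type $i$ that replace a host of another type in $Q(z,2)$ during the interval is at least $c(h/\Lambda)m-o_P(m)$.*

PROOF. Stop the process when one of the three conditions fails. Let $n_i(y)$ be the number of neighbors of $y$ of type $i$, and $\bar n_i(y)=\nu-n_i(y)$. Let $U_t$ be the number of pairs $y\sim x$ with $y\in Q(z,3a)$, $\xi_t(y)=(i,0)$ and $x$ not of type $i$.

A neutral arrow from a host of type $i$ to a site $y\in Q(z,3a)$ not in state $(i,0)$ creates $\bar n_i(y)$ pairs. So pairs are created at rate at least

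$$g\sum_{y\in Q(z,3a)}n_i(y)\bar n_i(y)-g\nu U_t\ \ge\ g\,\Pi_t(A,A^c;\chi_z)-g\nu U_t.$$

Indeed, for large $R$, each pair that contributes to $\Pi_t$ consists of a host of type $i$ and a host of another type with a common neighbor in $Q(z,3a)$, and its weight is at most $1$.

Since $N^i\le\Lambda m$ on $Q(z,3a)$, pairs are destroyed at rate at most $(\beta_i\Lambda m+C)U_t$. Both $U_t$ and the total rate of creation are at most $C\Lambda m$. Using (F) as in Lemma 3.2, and then Lemma 2.1(a), we obtain on the event in the statement

$$(\beta_i\Lambda m+C)\int U_t\,dt\ge g\int\Pi_t(A,A^c;\chi_z)\,dt-o_P(m^2)\ge chm^2-o_P(m^2).$$

The births to be counted whose parent lies in $Q(z,3a)$ occur at rate $s_iU_t$. Stop their count if it reaches $hm$, in which case there is nothing to prove, and apply (F). □

**4. The block estimate.** For $z$ in the grid $\mathcal G=a\mathbb Z^d$, let the *cell* $C_z$ be the set of sites $x$ with $x/R\in z+[-a/2,a/2)^d$. A configuration is *good* if it satisfies (G1) and

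(G2) *each cell $C_z$ with $|z|\le3M$ contains at least $M^{7/5}m$ sites in state $(i,i)$, for every $i$.*

Good configurations exist for large $R$ because $m=o(R^d)$. Let $T=(80M+1)M^2$, and let $\mathbf e$ be the first unit vector.

PROPOSITION 4.1. *For every $\varepsilon>0$ there is $M$ such that the following holds for all large $R$. For every good initial configuration and every boundary condition, with probability at least $1-\varepsilon$:*

(i) *all the states $(i,i)$ occur in $[-R,R]^d$ at every time $t\le TR^2$;*

(ii) *the configuration at time $TR^2$, seen from either of the points $\pm6MR\mathbf e$, is good.*

*The families.* We define a family $A^i$ of each type $i$, and write $X^i$ for its rescaled measure. Initially it consists of $\lceil M^{7/5}m\rceil$ sites in state $(i,i)$ from each cell $C_z$ with $|z|\le3M$.

Each $z\in\mathcal G$ with $|z|\le M$ receives a *quota* of $\lceil M^{-1/2}m\rceil$ insertions for each type and each rescaled interval $[l,l+1)$, $l=0,\dots,T-1$. Whenever an unmarked host of type $i$ lies in $Q(z,2)$ for some $z$ whose current quota is not used up, it is inserted at once and charged to one such $z$. Ties are broken by a fixed ordering, and there are no other insertions.

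*The region under control.* Put $r_n=2M+n/10$. For $n=0,\dots,80M$, call the rescaled interval $[nM^2,(n+1)M^2)$ *step $n$*. At a time $u$ in step $n$, consider the following conditions, for all types $i$ and all $z\in\mathcal G$:

(C1) $X^i_u(\chi_z)\le M^{5/3}$.

(C2) $X^i_u(\chi_z)\ge M^{4/3}$ if $|z|\le M$, and $X^i_u(\chi_z)\ge2$ if $|z|\le r_n$.

(C3) $Q(z,2a)$ contains at least $m$ sites in state $(i,i)$ if $|z|\le r_{n-1}$.

Let $\tau$ be the first time in $[0,T)$ at which one of them fails, and $\tau=T$ if there is none.

Every point of norm at most $r_{n-1}+1/2$ is within distance $1/2+2a\sqrt d<1-2a$ of some $z\in\mathcal G$ with $|z|\le r_{n-1}$. So (C3) implies that

$$\text{in step }n\text{ and before }\tau,\text{ the ball }|x|/R\le r_n+2/5\text{ is protected.}\tag{4.1}$$

The marks are confined to the ball $|x|\le11MR$. By (C1), and by the size of the initial families and of the quotas,

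$$X^i_u(1)\le CM^{d+5/3}\qquad\text{for }u\le\tau.\tag{4.2}$$

LEMMA 4.2. *If $M$ is large then, with probability tending to one as $R\to\infty$, every quota whose interval ends no later than $\tau$ is used up.*

PROOF. Suppose that such a quota, for type $i$ at $z$, is not used up. Then all the hosts of type $i$ in $Q(z,2)$ are marked throughout the interval. By (C1) and (C2), Proposition 3.4 applies with $h=M^{4/3}$ and $\Lambda=CM^{5/3}$. It provides $cM^{-1/3}m-o_P(m)$ births, each of which produces an unmarked host of type $i$ in $Q(z,2)$, and hence an insertion.

Insertions in $Q(z,2)$ are charged to a bounded number of grid points, so there are at most $CM^{-1/2}m$ of them during the interval. For large $M$ this is a contradiction. The number of quotas does not depend on $R$. □

The families therefore receive a known amount of immigration and, by Proposition 3.3, suffer negligible losses in the protected region. It remains to compare them with solutions of the heat equation. We drop the superscript $i$.

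LEMMA 4.3. *Let $0\le u_0<w\le T$, and let $\phi$ be a test function on $[u_0,w]$ with $\phi(u,\cdot)\le C_1/(1+w-u)$. Outside an event of probability at most $\exp(-cM^{1/3}/\log M)+o(1)$, we have for all $u\in[u_0,w]$*

$$X_u(\phi)\ge\tfrac12\big[X_{u_0}(\phi)+I_u(\phi)\big]-J_u(\phi)-M^{1/3}\qquad\text{if }\partial_u\phi+D\nabla^2\phi\ge0,$$

$$X_u(\phi)\le2\big[X_{u_0}(\phi)+I_u(\phi)\big]+M^{1/3}\qquad\text{if }\partial_u\phi+D\nabla^2\phi\le0.$$

PROOF. Let $\psi(u)=C_1/(1+w-u)$, so that $\int_{u_0}^w\psi\le C\log M$. Take $\theta=c/\log M$ with $2C_0\theta\int_{u_0}^w\psi\le\log2$, and put

$$\phi^\pm(u,x)=\phi(u,x)\exp\Big(\pm2C_0\theta\int_u^w\psi(v)\,dv\Big).$$

Then $\phi/2\le\phi^-\le\phi\le\phi^+\le2\phi$. In the first case,

$$(\partial_u+D\nabla^2)\phi^-\ge2C_0\theta\psi\phi^-\ge C_0\theta(\phi^-)^2.$$

In the second case, $(\partial_u+D\nabla^2)\phi^+\le-C_0\theta(\phi^+)^2$ in the same way. Apply Lemma 2.2 to $\phi^\mp$ with $b=M^{1/3}$. □

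Let $\delta=M^{-d-2}$. We will use Lemma 4.3 for each type, each $z\in\mathcal G$ with $|z|\le12M$, and each multiple $w$ of $\delta$ in $(0,T]$. The number of applications is polynomial in $M$. The total probability of the exceptional events is therefore as small as we wish if first $M$ and then $R$ is large. The phrase *with high probability* below is meant in this sense. Let $W$ be the Brownian motion with generator $D\nabla^2$, started at $z$ under $P_z$.

LEMMA 4.4. *With high probability, (C1) holds at all times $u\le\tau$ with $u<T$.*

PROOF. Take $u_0=0$ and $\phi(u,x)=E_z\chi(x-W_{w-u})$. Then $\partial_u\phi+D\nabla^2\phi=0$, and

$$\phi(u,x)\le C(1+w-u)^{-d/2}\exp\Big(-\frac{c|x-z|^2}{1+w-u}\Big).$$

Summing this bound over the cells gives $X_0(\phi)\le CM^{7/5}$. Summing it over the $O(M^d)$ grid points that receive quotas, and using $d\ge2$, gives

$$I_w(\phi)\le CM^{-1/2}\sum_{0\le l<w}\min\Big\{1,\frac{M^2}{w-l}\Big\}\le CM^{3/2}\log M.$$

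By Lemma 4.3, $X_u(\phi)\le CM^{3/2}\log M$ for $u\le w$. For $u\in[w-\delta,w)$ we have $|\phi(u,\cdot)-\chi_z|\le C\delta$. If also $u\le\tau$, then (4.2) gives $X_u(\chi_z)\le X_u(\phi)+1\le M^{5/3}$ for large $M$. □

LEMMA 4.5. *With high probability, the following holds at all times $u\le\tau$ with $u<T$. Condition (C2) is satisfied and, if $u\ge T-\delta$, every cell $C_z$ with $|z|\le9M$ contains at least $2M^{7/5}m$ marked hosts of each type.*

PROOF. Suppose that $[w-\delta,w)$ lies in step $n$ and that $|z|\le r_n$. Let $\rho=r_n+1/10$, let $\zeta$ be the exit time of $W$ from the ball of radius $\rho$ centered at $0$, and let $p^\rho_v$ be the transition density of $W$ killed at $\zeta$. We have

$$p^\rho_v(z,y)\ge c(\rho-|z|)M^{-d-1}\qquad\text{for }M^2/2\le v\le M^2,\ |y|\le3M/2.\tag{4.3}$$

Indeed, since $2M\le\rho\le11M$, scaling reduces (4.3) to the unit ball, with $v$ in a compact subset of $(0,\infty)$ and $|y|\le3/4$. There it follows from positivity of the kernel and Hopf's boundary point lemma. Integrating (4.3) in $y$ at $v=M^2$ gives

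$$P_z(\zeta>v)\ge c(\rho-|z|)/M\qquad\text{for }v\le M^2.\tag{4.4}$$

Take $u_0=\max(0,w-M^2)$ and

$$\phi(u,x)=E_z\big[\chi(x-W_{w-u});\ \zeta>w-u\big].$$

This is a test function bounded by $C/(1+w-u)$. Itô's formula shows that $\partial_u\phi+D\nabla^2\phi\ge0$, the excess being the contribution of the killed paths. We estimate the terms in the first inequality of Lemma 4.3, for $u\in[w-\delta,w)$ with $u\le\tau$.

The function $\phi$ vanishes outside the ball of radius $r_n+0.12$. The interval $[u_0,w)$ meets at most the steps $n-1$ and $n$. By (4.1), the ball of radius $r_n+0.3$ is protected during this interval before $\tau$. Applying Proposition 3.3 to each cell that meets the support of $\phi$, we get $J_u(\phi)=o_P(1)$.

If $n=0$, then $u_0=0$. For $|y|\le\rho$, the function $\chi_y$ equals $1$ on the cell that contains $y$, so $X_0(\chi_y)\ge M^{7/5}$. By (4.4),

$$X_0(\phi)\ge cM^{2/5}(\rho-|z|).$$

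If $n\ge1$, then by Lemma 4.2 at least $cM^{d+2}M^{-1/2}m$ insertions take place during $(w-M^2,w-M^2/2]$, all at sites with $|x|/R\le M+2\sqrt d$. By (4.3),

$$I_u(\phi)\ge cM^{1/2}(\rho-|z|).\tag{4.5}$$

Since $\rho-|z|\ge1/10$, we have $P_z(\zeta\le\delta)\le C\delta$, and hence $|\phi(u,\cdot)-\chi_z|\le C\delta$. By Lemma 4.3 and (4.2), in both cases

$$X_u(\chi_z)\ge cM^{2/5}(\rho-|z|)-M^{1/3}-1-o_P(1).$$

We always have $\rho-|z|\ge1/10$, and $\rho-|z|\ge M$ when $|z|\le M$. Since $2/5>1/3$ and $7/5>4/3$, condition (C2) follows for large $M$.

For the last assertion, take $w=T$, so that $r_n=10M$. Repeat the argument with $\chi$ replaced by a fixed nonzero smooth function with values in $[0,1]$ and support in $(-a/2,a/2)^d$. For $|z|\le9M$, the right side of (4.5) is at least $cM^{3/2}$, and $3/2>7/5$. □

PROOF OF PROPOSITION 4.1. We work on the event that the conclusions of Lemmas 4.4 and 4.5 hold, together with that of Lemma 3.1 for all cells $C_z$ and cubes $Q(z,2a)$ with $z\in\mathcal G$ and $|z|\le10M$.

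Suppose that $\tau<T$, and let $n$ be the step containing $\tau$. By right continuity, one of the three conditions fails at time $\tau$. Since (C1) and (C2) hold, it must be (C3). But if $\tau R^2<t_0$, then (C3) holds by (G2) and the last part of Lemma 3.1.

Otherwise, let $t$ be the largest multiple of $t_0$ not exceeding $\tau R^2-t_0$. It belongs to step $n-1$ or step $n$. For $|z|\le r_{n-1}$, the cube $Q(z,2a)$ contains at least $2m$ hosts of each type at time $t$, by (C2). It is protected during $[t,t+t_0)$, by (4.1). So Lemma 3.1 again gives (C3) at time $\tau$. This contradiction shows that $\tau=T$.

Now let $t$ be the largest multiple of $t_0$ not exceeding $TR^2-t_0$. For large $R$ we have $t/R^2\ge T-\delta$. By Lemma 4.5, (4.1) and Lemma 3.1, every cell $C_z$ with $|z|\le9M$ contains at least $M^{7/5}m$ sites in each state $(i,i)$ at time $TR^2$. This gives (G2) around both points $\pm6MR\mathbf e$. Together with (C3) for $z=0$, it also gives (i).

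Finally, with probability tending to one, every site of $\mathbb B$ receives a neutral arrow before time $TR^2$. Afterward it can only be in a state $(i,0)$ or $(i,i)$. This gives (G1) around both points and completes the proof of (ii). □

**5. Proof of Theorems 1 and 2.** We prove the two theorems together. Let $\varepsilon_1>0$ be small. Choose $M$ as in Proposition 4.1 with $\varepsilon_1/2$ in place of $\varepsilon$, and fix any sufficiently large $R$.

The box $\mathbb B$ and the time $TR^2$ are now finite. If all the rates are within $\delta_*$ of those in (1.1), and $\delta_*$ is small, then the perturbed and unperturbed processes in $\mathbb B$, run with the same boundary condition, can be coupled to agree until time $TR^2$ with probability at least $1-\varepsilon_1/2$. So the conclusion of Proposition 4.1 holds for the perturbed rates with probability at least $1-\varepsilon_1$. From now on we use any such rates.

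Say that the block $\mathbb B$ *fails* if property (ii) of Proposition 4.1 does not hold. This depends only on the configuration in $\mathbb B$ at time $TR^2$. Information can cross many blocks in that time, so failures of distant blocks need not be independent. The uniformity in the boundary condition provides a substitute.

LEMMA 5.1. *Consider the process on $\mathbb Z^d$ and $n$ disjoint translates of $\mathbb B$, in each of which the initial configuration is good. The probability that all of them fail is at most $\varepsilon_1^n$.*

PROOF. Let $\mathcal L^\omega$ be the generator of the process in $\mathbb B$ when the outside is frozen in the configuration $\omega$. Only finitely many such generators occur. Let $V(t,\eta)$, for configurations $\eta$ in $\mathbb B$, solve the finite system of differential equations

$$\partial_tV+\max_\omega\mathcal L^\omega V=0,\qquad V(TR^2,\eta)=\mathbb 1\{\eta\text{ violates (ii)}\}.$$

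Choose a maximizer $\omega(t,\eta)$ measurably. Under the boundary condition $\omega(t,\xi_{t-})$, the process $V(t,\xi_t)$ is a martingale. Hence $V$ is a probability of failure. In particular $V\ge0$, and $V(0,\eta)\le\varepsilon_1$ when $\eta$ is good.

Now consider the process on $\mathbb Z^d$, and let $V_l(t)$ be $V(t,\cdot)$ evaluated at the configuration in the $l$th translate. Each $V_l$ has nonpositive drift, whatever the configuration outside its block. A transition changes only one site, so no two of the $V_l$ jump together. Therefore $\prod_lV_l(t)$ is a supermartingale. It starts at or below $\varepsilon_1^n$ and ends at the indicator that all the blocks fail. □

*Comparison with oriented percolation.* Consider the lattice of pairs $(x,n)$ with $n\ge0$ and $x+n$ even, with edges from $(x,n)$ to $(x\pm1,n+1)$. Call $(x,n)$ *good* if the configuration at time $nTR^2$, seen from $6MRx\mathbf e$, is good. Call it *closed* if it is good and one of $(x\pm1,n+1)$ is not, and *open* otherwise. Along an open path that starts at a good site, all sites are good.

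The blocks attached to $x$ and $x'$ are disjoint when $|x-x'|>6$. Apply Lemma 5.1 and the Markov property level by level. Conditionally on $\xi_0$, any $k$ sites at mutual distances greater than $6$ are all closed with probability at most $\varepsilon_1^k$.

We use the following result ([8], Theorem 4.1). For all $K<\infty$ and $\varepsilon_2>0$ there is $\gamma>0$ with this property: if any $k$ sites at mutual distances greater than $K$ are all closed with probability at most $\gamma^k$, then an infinite open path starts at the origin with probability at least $1-\varepsilon_2$.

Under the product measure in (a), almost surely some $(x_0,0)$ is good. Condition on $\xi_0$. The sublattice generated from $(x_0,0)$ by the steps $(1,3)$ and $(3,3)$ is a copy of the oriented lattice. Declare one of its vertices open if the ten sites that can be reached from it in at most three ordinary steps are all open. The hypothesis above then holds with $K=20$ and $\gamma=10\varepsilon_1$.

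So if $\varepsilon_1$ is small, with probability at least $1-\varepsilon_2$ there is an open path from $(x_0,0)$ along which $x\to+\infty$. In the same way there is one along which $x\to-\infty$. Applying the result to the reversed lattice, we also find that, with probability at least $1-\varepsilon_2$, an open path joins level $0$ to $(0,2n)$.

For large $n$, the site $(0,2n)$ lies between the first two paths. Since these start from the same site, the third path must meet one of them. Then $(0,2n)$ is reached by an open path from $(x_0,0)$, and so is good. Thus

$$\liminf_{n\to\infty}P\big((0,2n)\text{ is good}\big)\ge1-3\varepsilon_2,$$

and the same holds for $(1,2n+1)$. By Proposition 4.1(i) and translation invariance, the limit inferior in (a) is at least $(1-3\varepsilon_2)(1-\varepsilon_1)$. Choosing $\varepsilon_2$ and then $\varepsilon_1$ small proves (a).

*The stationary distribution.* We may assume $\varepsilon<1$. Start from a product measure as in (a), and let $\mu$ be a subsequential limit of the time averages of the law of $\xi_t$. It is translation invariant, and it is stationary by Proposition I.1.8 of [15].

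Let $E$ be the set of configurations in which every host and every pathogen occurs somewhere. The event in (a) depends on finitely many sites and is contained in $E$, so $\mu(E)\ge1-\varepsilon$. A missing host or pathogen never reappears, so the process cannot enter $E$ from its complement. By stationarity it almost surely does not leave $E$ either. Hence $\mu(\cdot\mid E)$ is stationary and translation invariant.

By the ergodic theorem, under a translation invariant measure any type that occurs somewhere almost surely has positive density. This proves (b), and completes the proof of Theorems 1 and 2. □
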